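\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sob}{\mathcal{S}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Av}{\operatorname{Av}}

\begin{document}

\title[Counterexamples to P\'olya's inequalities]{Counterexamples to P\'olya's inequalities on the Heisenberg group and other Carnot groups}
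\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that P\'olya's inequality fails for the Neumann eigenvalues of the Heisenberg Laplacian in dimension three. We also show that it fails for the Dirichlet eigenvalues of the sub-Laplacian on a class of Carnot groups, which includes a group of dimension seven. The counterexamples are smooth bounded connected domains.
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $\Omega$ be a smooth bounded domain in the Heisenberg group $\He=\R^3$, and let
\begin{equation}\label{heis}
\A:=-X_1^2-X_2^2,\qquad X_1:=\partial_{x_1}+\frac{x_2}{2}\partial_{x_3},\quad X_2:=\partial_{x_2}-\frac{x_1}{2}\partial_{x_3}.
\end{equation}
Write $N^D(\lambda,\Omega)$ and $N^N(\lambda,\Omega)$ for the numbers of Dirichlet and of Neumann eigenvalues of $\A$ in $\Omega$ which are smaller than $\lambda$. Both grow like $|\Omega|\lambda^2/32$. Hansson and Laptev \cite{HL} proved the sharp bound
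\begin{equation}\label{berezin}
\int_0^\lambda N^D(s,\Omega)\df s\ \le\ \frac{|\Omega|}{96}\,\lambda^3 .
\end{equation}
Kova\v r\'{\i}k, Ruszkowski and Weidl improved it by a negative term, of order $\lambda^2$ for general domains \cite{KRW1} and of order $\lambda^{9/4}$ for convex cylinders \cite{KRW2}. Inequalities between Dirichlet and Neumann eigenvalues were obtained in \cite{FL} and, on all Carnot groups, in \cite{FHL}.

The question behind such estimates is whether the Weyl term bounds the counting functions themselves, that is, whether
\begin{equation}\label{polya}
N^D(\lambda,\Omega)\ \le\ \frac{|\Omega|}{32}\,\lambda^2\ \le\ N^N(\lambda,\Omega)\qquad\text{for all }\lambda>0 .
\end{equation}
This is the analogue of P\'olya's conjecture \cite{Po}, and it can be asked on every Carnot group. In $\R^d$ the conjecture is open. It is known for tiling domains and for the disc \cite{FLPS}. Tang and Wang \cite{TW} have recently proved its Dirichlet part, and announced its Neumann part, for simply connected planar domains. It fails for the fractional Laplacian \cite{KLS} and, with the classical constant, in a constant magnetic field \cite{FLW}. But the first of these operators is not local and the second is not scale invariant, and for both the failure already occurs on tiling domains. Sub-Laplacians are local, translation invariant and homogeneous, which are the properties used in P\'olya's tiling argument. We are not aware of an earlier counterexample for any of them.

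In this paper we prove that the second inequality in \eqref{polya} is false, see Theorem \ref{thmN}. We also prove that the analogue of the first one is false on certain Carnot groups, see Theorem \ref{thmD} and Corollary \ref{cor}.

The domains are obtained by removing long periodic columns of small holes, parallel to the centre of the group, from a large set. At a fixed energy only a discrete set of frequencies in the central variable occurs. This is also the reason why the restriction theorem on $\He$ has no gain in that variable \cite{Mu}. A column can therefore be in Bragg resonance with a large part of all the states of that energy. Dirichlet holes at the nodes of the resulting standing waves expel fewer eigenvalues than their volume would suggest, and Neumann holes at the antinodes expel more. The effect is akin to the Peierls gap and the Borrmann effect in solid state physics. Small anisotropic holes have been used to raise low Neumann eigenvalues on spheres in \cite{HLWZ}.

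\section{\bf Notation and main results}

Let $\G$ be a Carnot group of step $\nu\ge2$ with Lie algebra $\mathfrak g$, dilations $\delta_r$ and homogeneous dimension $Q$. We use exponential coordinates adapted to the stratification. Given an orthonormal basis $X_1,\dots,X_d$ of the first layer $\mathfrak g_1$, put $\nabla:=(X_1,\dots,X_d)$ and $\A:=-\sum_j X_j^2$. Let
$$
\Sob(\Omega):=\{u\in L^2(\Omega)\,|\,\nabla u\in L^2(\Omega)\},
$$
and let $\Sob_0(\Omega)$ be the closure of $C_0^\infty(\Omega)$ in this space. The form $\int_\Omega|\nabla u|^2$ on $\Sob_0(\Omega)$ and on $\Sob(\Omega)$ defines the Dirichlet and the Neumann operator, with counting functions $N^D$ and $N^N$. The Weyl term is $W(\lambda)|\Omega|$, where
$$
W(\lambda)=W(1)\,\lambda^{Q/2}
$$
is the value on the diagonal of the kernel of $\mathbf 1_{[0,\lambda]}(\A)$ in $L^2(\G)$. On $\He$ we have $W(\lambda)=\lambda^2/32$. All our groups satisfy the following condition, which holds in particular for $\He$.

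\begin{assumption}\label{ass}
The centre of $\mathfrak g$ is a line $\R T$, and the $T$-component of the bracket is a non-degenerate form on $\mathfrak g/\R T$.
\end{assumption}

Our main results read as follows.

\begin{thm}\label{thmN}
There are $\kappa>0$ and smooth bounded connected domains $\Omega\subset\He$ of arbitrarily large volume such that the operator \eqref{heis} satisfies
$$
N^N(1,\Omega)\ \le\ (1-\kappa)\,\frac{|\Omega|}{32}.
$$
\end{thm}

\begin{thm}\label{thmD}
Let $\G$ satisfy Assumption \ref{ass}. Suppose that there are an orthogonal decomposition $\mathfrak g_1=\mathfrak v_1\oplus\mathfrak v_2\oplus\mathfrak v_3$ and automorphisms $\sigma_1,\sigma_2,\sigma_3$ such that $\sigma_i=-1$ on $\mathfrak v_i\oplus\R T$ and $\sigma_i=1$ on $\mathfrak v_j$ for $j\ne i$. Then there are $\kappa>0$ and smooth bounded connected domains $\Omega\subset\G$ of arbitrarily large volume such that
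$$
N^D(1,\Omega)\ \ge\ (1+\kappa)\,W(1)\,|\Omega| .
$$
\end{thm}

\begin{remark}
By dilation the energy $1$ can be replaced by any $\lambda>0$. In terms of the Neumann eigenvalues $0=\mu_0<\mu_1\le\dots$, Theorem \ref{thmN} gives $|\Omega|\mu_j^2\ge 32j/(1-\kappa)$ for $j=N^N(1,\Omega)$. The constant $\kappa$ is not explicit.
\end{remark}

\begin{remark}
We do not decide the Dirichlet inequality in \eqref{polya} on $\He$ itself. In the proof of Theorem \ref{thmD} a hole of volume $\sim r^Q$ expels $O(r^{Q+1})$ eigenvalues on average. On $\He$ the same argument gives only $O(r^Q)$.
\end{remark}

\begin{corollary}\label{cor}
P\'olya's inequality for Dirichlet eigenvalues fails on a Carnot group of dimension seven and step three.
\end{corollary}

\begin{proof}
Let $\mathfrak g$ have the basis $X_1,X_2,X_3,Y_1,Y_2,Y_3,T$ and the non-zero brackets
\begin{gather*}
[X_2,X_3]=Y_1,\quad [X_3,X_1]=Y_2,\quad [X_1,X_2]=Y_3,\\
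[X_1,Y_1]=[X_2,Y_2]=T,\quad [X_3,Y_3]=-2T .
\end{gather*}
This is the Dynin--Folland algebra, see \cite{RR}, and it satisfies Assumption \ref{ass}. It is graded by the degrees in each of $X_1,X_2,X_3$, and $T$ has degree $(1,1,1)$. Hence Theorem \ref{thmD} applies with $\mathfrak v_i=\R X_i$.
\end{proof}

\section{\bf Preliminaries}

We write $n_\pm(B)$ for the number of positive and negative eigenvalues of an operator $B$, and $n(t,B)$ for the number of its singular values larger than $t$. Recall that $n(t+t',B+B')\le n(t,B)+n(t',B')$. The trace norm is $\|\cdot\|_1$, and $\Av$ denotes the mean over $\theta\in\R/2\pi\Z$.

Let $U\subset U'$ be the open Euclidean balls about $0$ of radii $\frac12$ and $1$, where $T$ is a unit coordinate vector. Let $\V:=H^{2Q}(U)\subset C^Q(\overline U)$ be the ordinary Sobolev space, with a rotation invariant norm. By subellipticity \cite{Fo}, for each $m$ there is $j_0$ such that
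\begin{equation}\label{local}
\|v\|_{H^m(U)}\le C\sum_{j=0}^{j_0}\|\A^jv\|_{L^2(U')} .
\end{equation}
We also use that every smooth bounded connected domain $\Omega\subset\He$ is an NTA domain \cite{MM}, and therefore has a bounded linear extension operator $\Sob(\Omega)\to\Sob(\He)$ \cite{GN}. In particular $\Sob(\Omega)$ embeds into $L^4(\Omega)$, it embeds compactly into $L^2(\Omega)$, and Poincar\'e's inequality holds.

\subsection{\bf Landau levels}\label{landau}
The Fourier transform along the centre $Z$ decomposes $L^2(\G)$ into the spaces $\mathcal H_\xi$ of functions with $v(x\exp tT)=e^{\ii\xi t}v(x)$ which are square integrable over $\G/Z$. Let $\xi\neq0$. Under Assumption \ref{ass}, the space $\mathcal H_\xi$ is spanned by the matrix coefficients of a single irreducible representation $\pi_\xi$, which is square integrable modulo $Z$ \cite{MW}. The operator $\pi_\xi(\A)$ is positive definite with discrete spectrum \cite{ER}. Hence the spectrum of $\A$ in $\mathcal H_\xi$ consists of eigenvalues
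$$
E=E_k|\xi|^{2/\nu},\qquad 0<E_1<E_2<\dots\to\infty .
$$
By scaling, the corresponding eigenprojection has the kernel
\begin{equation}\label{kernel}
n_k\,|\xi|^{Q/\nu-1}\,\varphi_k^\pm\big(\delta_{\sqrt E}(y^{-1}x)\big),\qquad \pm\xi>0 .
\end{equation}
Here $n_k>0$, and $\varphi_k^\pm$ is a positive definite function with $\varphi_k^\pm(0)=1$ and $\A\varphi_k^\pm=\varphi_k^\pm$. Thus $|\varphi_k^\pm|\le1$, and by \eqref{local} the $\varphi_k^\pm$ are bounded in $C^\infty_{\rm loc}$ uniformly in $k$.

On $\He$ these eigenvalues are the Landau levels, with $E_k=2k-1$ and $n_k=1/2\pi$. The lowest level is annihilated by $X_1\pm\ii X_2$ for $\pm\xi>0$.

The $k$th level has energy $\lambda$ at the frequencies $\pm\xi_k$. We put
\begin{equation}\label{rho}
\xi_k:=\Big(\frac{\lambda}{E_k}\Big)^{\nu/2},\qquad \rho_k:=\frac{\nu\, n_k\,\xi_k^{Q/\nu}}{4\pi\lambda}.
\end{equation}
If $p_t$ is the heat kernel of $\A$, then
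$$
\sum_k n_ke^{-tE_k}\le\int_\R p_t(\exp sT)\df s=Ct^{-(Q-\nu)/2}.
$$
Hence $\sum_{E_k\le E}n_k\le CE^{(Q-\nu)/2}$. Since $\rho_k\le Cn_kE_k^{-Q/2}$ for $1\le\lambda\le2$, the series
\begin{equation}\label{summable}
\sum_k\rho_k\log(2+E_k)
\end{equation}
converges uniformly for these $\lambda$.

\subsection{\bf From one column to a bounded domain}\label{column}
Fix $\Lambda\ge3$ and $h\ge2$, and let $g$ be the translation by $\exp hT$. On $\He$ we also allow $g$ to be this translation composed with the rotation about the $x_3$-axis by an angle $\phi\in\pi\mathbb Q$. Let $S$ be a bounded operator from $\V$ to a Hilbert space $\mathcal K$, and let $J=J^*=J^{-1}$ act in $\mathcal K$.

By an isometry we mean a left translation, on $\He$ possibly composed with a rotation about the $x_3$-axis. A family $I$ of isometries is \emph{admissible} for a domain $D$ if the sets $\gamma U'$, $\gamma\in I$, are disjoint subsets of $D$. Let $H$ be the Dirichlet or the Neumann operator in $D$, and let $P:=\mathbf 1_{[0,\Lambda]}(H)$. We define
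\begin{equation}\label{HI}
S_\gamma v:=S\big((Pv)\circ\gamma\big),\qquad V_I:=\sum_{\gamma\in I}S_\gamma^*JS_\gamma,\qquad H_I:=(H+V_I)\big|_{\operatorname{Ran}P}.
\end{equation}
The embedding $H^m(U)\subset\V$ is Hilbert--Schmidt for large $m$. So by \eqref{local} the Hilbert--Schmidt norm of $S_\gamma$ and the operator norm of $V_I$ are bounded independently of $D$ and $I$.

Take first $D=\G$ and $I=\{g^n\,|\,n\in\Z\}$. The Floquet decomposition of $L^2(\G)$ has the fibres $\{v\,|\,v\circ g=e^{\ii\theta}v\}$, normed by integration over one period. Let $\A_\theta$ and $P_\theta$ be the fibres of $\A$ and $P$, and let $\Gamma_\theta v:=(P_\theta v)|_U\in\V$. The fibre of $V_I$ is the trace class operator $V_\theta=\Gamma_\theta^*S^*JS\Gamma_\theta$. Let $\zeta(\lambda,\theta)$ be Krein's spectral shift function for the perturbation $V_\theta$ of $\A_\theta P_\theta$, and put
$$
\zeta(\lambda):=\Av\zeta(\lambda,\theta),\qquad G(\theta):=\Gamma_\theta(\A_\theta-\lambda)^{-1}\Gamma_\theta^* .
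$$
By Section \ref{landau} and the rationality of $\phi/\pi$, the spectrum of $\A_\theta P_\theta$ is a finite set for all but finitely many $\theta$. Outside the spectra of the two operators, $\zeta(\lambda,\theta)$ is the relative index of the negative spectral projections of $J+SG(\theta)S^*$ and $J$, see \cite{GM,Pu}. Hence for almost all $(\lambda,\theta)$
\begin{equation}\label{ssf}
\zeta(\lambda,\theta)=\begin{cases} n_-\big(1+SG(\theta)S^*\big)&\text{if }J=1,\\ 1-n_+\big(J+SG(\theta)S^*\big)&\text{if }n_+(J)=1.\end{cases}
\end{equation}

The next result shows that $\zeta(\lambda)$ is the number of eigenvalues expelled per site in a large bounded domain. We write $N(\lambda,H_I)$ for the number of eigenvalues of $H_I$ below $\lambda$.

\begin{prop}\label{dilute}
Let $H$ be the Dirichlet operator in $D=\delta_LU'$ or, if $\G=\He$, the Neumann operator. Let $\chi\in C_0^\infty(1,2)$ and $\eta>0$. Then there is $c>0$ such that for all large $L$ there is an admissible family $I$ with $\#I\ge c|D|$ and
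$$
\Big|\int\chi(\lambda)\Big(N(\lambda,H_I)-W(\lambda)|D|+\zeta(\lambda)\,\#I\Big)\df\lambda\Big|\ \le\ \eta\,\#I .
$$
\end{prop}

The proof rests on the following continuity property.

\begin{lemma}\label{conv}
Let $D_n$ be domains which eventually contain any given compact set, let $H_n$ be Dirichlet or Neumann operators in $D_n$, and let $I_n$ be admissible. Suppose that for each compact set, and for large $n$, the $\gamma\in I_n$ with $\gamma(0)$ in that set are exactly the powers of $g$ with this property. Extend all operators by zero to $L^2(\G)$. Then $H_nP_n$ and $V_{I_n}$ converge strongly, and each $S_{g^j}$ converges in Hilbert--Schmidt norm, to the corresponding operators for $D=\G$, $I=\{g^j\,|\,j\in\Z\}$.
\end{lemma}

\begin{proof}
Since $C_0^\infty(\G)$ is a core for $\A$, the operators $H_n\oplus(\Lambda+1)$ converge to $\A$ in the strong resolvent sense. As $\A$ has no eigenvalues, $H_n^jP_n\to\A^jP$ strongly for every $j\ge0$.

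The maps $v\mapsto(P_nv)|_U\in H^m(U)$ are uniformly bounded by \eqref{local}. Their adjoints converge strongly, because they converge on the dense set of functionals given by functions in $L^2(U)$. Composing with the Hilbert--Schmidt embedding $H^m(U)\subset\V$ gives the convergence of $S_{\rm id}$. The same argument applies to each $S_{g^j}$.

Finally fix $v$. By \eqref{local}, the terms of $V_{I_n}v$ for which $\gamma U'$ does not meet a compact set $Y$ have a sum of norm at most $C\sum_{j\le j_0}\|H_n^jP_nv\|_{L^2(\G\setminus Y)}$. This is small, uniformly in $n$, if $Y$ is large. The finitely many other terms converge.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dilute}]
Let $R$ be large. Choose a maximal set $\mathcal X\subset\G$ such that the cosets $xZ$, $x\in\mathcal X$, have mutual Carnot--Carath\'eodory distances at least $R$. Let $I$ consist of the maps $\gamma(y)=x\cdot g^j(y)$ with $x\in\mathcal X$, $j\in\Z$ and $\gamma U'\subset D$. This family is admissible. Every point of $\G$ lies within a fixed distance of some $x\cdot g^j(0)$, so $\#I\ge c(R)|D|$ for large $L$.

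Put $f(E):=\int_E^\infty\chi$, so that $\Tr f(H_I)=\int\chi(\lambda) N(\lambda,H_I)\df\lambda$. Differentiating in the coupling constant on the finite-dimensional space $\operatorname{Ran}P$, we get
\begin{equation}\label{trace}
\Tr f(H_I)=\Tr f(H)-\sum_{\gamma\in I}t_\gamma,\qquad t_\gamma:=\int_0^1\Tr\big(JS_\gamma\,\chi(HP+sV_I)\,S_\gamma^*\big)\df s .
\end{equation}
The numbers $t_\gamma$ are uniformly bounded. For the single column in $\G$, the Floquet decomposition and the spectral averaging formula of Birman and Solomyak \cite{BS} give
$$
t_{\rm id}=\Av\int_0^1\Tr\big(V_\theta\,\chi(\A_\theta P_\theta+sV_\theta)\big)\df s=\int\chi\,\zeta\df\lambda .
$$
If $R$ is large enough, then $|t_\gamma-\int\chi\zeta|\le\eta/2$ whenever $\operatorname{dist}(\gamma(0),\partial D)\ge R$. Otherwise we could take a sequence of exceptions with $R\to\infty$, move each of them by $\gamma^{-1}$, and contradict Lemma \ref{conv}. Fix such an $R$. As $L\to\infty$, a neighbourhood of $\partial D$ of fixed width has volume $o(|D|)$. So the number of the remaining $\gamma$ is $o(|D|)$.

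It remains to show that $\Tr f(H)=|D|\int\chi W+o(|D|)$. By Lemma \ref{conv}, applied with $Sv=v(0)$, the kernel $f(H)(x,x)$ tends to $\int\chi W$ as $\operatorname{dist}(x,\partial D)\to\infty$. Moreover
$$
|f(H)(x,x)|\le Ce^{-H}(x,x)\le C'
$$
uniformly in $x\in D$ and $L\ge1$. In the Dirichlet case this is domain monotonicity. In the Neumann case it follows, by \cite[Sect.~2.4]{Da}, from the inequality $\|u\|_{L^4(D)}^2\le C(\|\nabla u\|^2_{L^2(D)}+L^{-2}\|u\|^2_{L^2(D)})$, which is the rescaled Sobolev inequality of $U'$. Integration over $D$ completes the proof.
\end{proof}

\subsection{\bf The resolvent in a Floquet fibre}
For a smooth function $\varphi$ on $\G$, let $[\varphi]$ be the operator in $\V$ which has the kernel $\varphi(y^{-1}x)$ with respect to the scalar product of $\V$. Since the kernel is smooth, the singular values satisfy
\begin{equation}\label{sing}
s_j([\varphi])\le Cj^{-4}\,\|\varphi\|_{C^m(Y)}
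\end{equation}
for a fixed $m$ and a fixed compact set $Y$.

Suppose first that $g$ is a translation. Then the fibre is the sum of the $\mathcal H_\xi$ with $h\xi\in\theta+2\pi\Z$. By \eqref{kernel} we have $G=\sum_k(G_k^++G_k^-)$, where
\begin{equation}\label{Gk}
G_k^\pm(\theta)=\frac{n_k}{h}\sum_{\substack{h\xi\in\theta+2\pi\Z\\ \pm\xi>0,\ E\le\Lambda}}\frac{|\xi|^{Q/\nu-1}}{E-\lambda}\,[\varphi_k^\pm\circ\delta_{\sqrt E}],\qquad E=E_k|\xi|^{2/\nu}.
\end{equation}
On $\He$ all these operators commute with the rotations. If $g$ includes a rotation, then \eqref{Gk} holds on the subspace of $\V$ of angular momentum $l\in\Z$ with $\theta$ replaced by $\theta-l\phi$. The same convention applies to \eqref{pole} below.

\begin{prop}\label{poles}
Let $1\le\lambda\le2$ and $B_k^\pm:=\rho_k[\varphi_k^\pm\circ\delta_{\sqrt\lambda}]\ge0$. Then
\begin{equation}\label{pole}
G_k^\pm(\theta)=\pm\pi B_k^\pm\cot\frac{\theta\mp h\xi_k}{2}+R_k^\pm(\theta),\qquad \|R_k^\pm(\theta)\|\le C\rho_k\Big(1+\frac1{h\xi_k}\Big).
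\end{equation}
Moreover, for all $t>0$ and $k_0\ge0$,
\begin{equation}\label{tail}
\Av\, n\Big(t,\sum_{k>k_0}(G_k^++G_k^-)\Big)\le\frac{\omega(k_0)}{t},\qquad\text{where}\quad\lim_{k_0\to\infty}\omega(k_0)=0 .
\end{equation}
The constants $C$ and $\omega(k_0)$ do not depend on $h$, $\phi$ or $\lambda$.
\end{prop}

We need a known matrix version of Boole's identity, cf.~\cite{Lo}, and include its proof.

\begin{lemma}\label{boole}
For finitely many trace class operators $B_j\ge0$ and points $\theta_j$, and for either sign,
$$
\Av\, n_-\Big(1\pm\pi\sum_jB_j\cot\frac{\theta-\theta_j}{2}\Big)\le\sum_j\Tr B_j .
$$
\end{lemma}

\begin{proof}
By reflecting $\theta$ we may take the minus sign. By Fatou's lemma we may assume that the space is finite-dimensional, and then that $B:=\sum B_j>0$. The matrix
$$
F(z):=1+\ii\pi\sum_jB_j\,\frac{e^{\ii\theta_j}+z}{e^{\ii\theta_j}-z}
$$
has positive imaginary part for $|z|<1$, and $F(e^{\ii\theta})$ is the matrix in the statement. Hence $\operatorname{Im}\Tr\log F$ is a bounded harmonic function with boundary values $\pi n_-(F(e^{\ii\theta}))$ almost everywhere. Its value at $0$ is $\Tr\arctan(\pi B)\le\pi\Tr B$.
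\end{proof}

\begin{proof}[Proof of Proposition \ref{poles}]
We treat the plus sign, the other being symmetric, and assume first that $\phi=0$. Put $\xi=\xi_ky$. Then $y$ runs through a progression with step $s:=2\pi/(h\xi_k)$, and
$$
G_k^+=\rho_k\,s\sum_y\frac{b(y)}{y-1},\qquad b(y):=\frac2\nu\,\frac{y^{Q/\nu-1}(y-1)}{y^{2/\nu}-1}\,[\varphi_k^+\circ\delta_{\sqrt E}],\quad E=\lambda y^{2/\nu},
$$
where $b(y):=0$ if $y\le0$ or $E>\Lambda$. In trace norm, and uniformly in $k$ and $\lambda$, the function $b$ is bounded, has bounded support and is Lipschitz near $1$. Also $\rho_kb(1)=B_k^+$. With symmetric summation, $s\sum_y(y-1)^{-1}=\pi\cot\frac12(\theta-h\xi_k)$. Therefore
$$
\rho_k^{-1}R_k^+=s\sum_y\frac{b(y)-b(1)\mathbf 1_{\{|y-1|<1\}}}{y-1}\ -\ b(1)\,s\sum_{|y-1|\ge1}\frac1{y-1}.
$$
The first term is a Riemann sum of a bounded function with bounded support. Its trace norm is at most $C(1+s)$, and at most $C$ in the mean over $\theta$.

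In the second sum the moduli of the positive and the negative terms interlace. So this sum is bounded by $1/x_++1/x_-$, where $x_\pm$ is the least of the numbers $\pm(y-1)$ which is $\ge1$. As a function of $\theta$, each $x_\pm$ is uniformly distributed in $[1,1+s)$. Since $s\le\pi E_k^{\nu/2}$, we obtain \eqref{pole} together with
\begin{equation}\label{meanR}
\Av\|R_k^\pm\|_1\le C\rho_k\log(2+E_k).
\end{equation}
If $\phi\ne0$, we argue in this way for each angular momentum. The trace norms of the blocks add up, so \eqref{meanR} still holds.

To prove \eqref{tail}, split the sum over $k_0<k\le k_1$ into three parts: the cotangents with the sign $+$, those with the sign $-$, and the remainders. Apply Lemma \ref{boole} to the first two. Apply \eqref{meanR} and $n(t,B)\le\|B\|_1/t$ to the third. This gives the bound $Ct^{-1}\sum_{k>k_0}\rho_k\log(2+E_k)$. For almost every $\theta$ only finitely many $G_k^\pm(\theta)$ are non-zero. Hence we may let $k_1\to\infty$ by Fatou's lemma, and the convergence of \eqref{summable} finishes the proof.
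\end{proof}

\section{\bf Proof of Theorem \ref{thmN}}

In this section $\G=\He$ and
$$
M:=\operatorname{diag}(M_1,M_2),\qquad M_1:=1.18,\quad M_2:=2.5 .
$$
A small Neumann hole raises the eigenvalues by removing mass and lowers them by obstructing gradients. We first construct a hole for which the second effect is weak.

\subsection{The shape of the holes}

\begin{lemma}\label{needle}
There are a compact set $K\subset\He$, which is the image of a closed ball under a diffeomorphism of $\R^3$, a number $\eta_0\in(0,\frac12)$, and fields $F_z\in C_0^\infty(\He;\C^2)$ depending linearly on $z\in\C^2$, such that
$$
\nabla\cdot F_z=0,\qquad F_z=z\ \text{ on }K,\qquad \int_{\He\setminus K}|F_z|^2\le(1-2\eta_0)\,|K|\,\langle(M-1)z,z\rangle .
$$
\end{lemma}

\begin{proof}
The hole will be a long horizontal needle. In the volume preserving coordinates $x=x_1$, $y=x_2$, $\tau=x_3+x_1x_2/2$ we have $X_1=\partial_x+y\partial_\tau$ and $X_2=\partial_y$. Put $\sigma=y^2/2$. For any smooth $\psi(\sigma,\tau)$ the field $F=(\partial_\sigma\psi,-\partial_\tau\psi)$ satisfies $\nabla\cdot F=0$. Up to a constant factor, $\df y\df\tau$ corresponds to the measure $\df m=\sigma^{-1/2}\df\sigma\df\tau$ on $\{\sigma>0\}$.

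\emph{Step 1.} Write $\sigma+\ii\tau=\sinh(\mu+\ii\alpha)$. Let $\coth\mu_0=3$ and $a=\sinh\mu_0$. The set $\mathcal E=\{0\le\mu\le\mu_0\}$ is the ellipse with semi-axes $a$ and $3a$. Define Lipschitz functions on the plane by $\psi_1=\sigma-a/2$ and $\psi_2=-\tau$ in $\mathcal E$, and by
$$
\psi_1=a\big(\cos\alpha-\tfrac12\big)e^{-\frac32(\mu-\mu_0)},\qquad \psi_2=-3a\sin\alpha\; e^{-\frac12(\mu-\mu_0)}
$$
outside $\mathcal E$. Let $m_0:=\int_{-\pi/2}^{\pi/2}(\cos\alpha)^{-1/2}\df\alpha$, and denote by a bar the mean with respect to this weight. Then $\overline{\cos^2\alpha}=\frac13$ and $m(\mathcal E)=2a^{3/2}m_0$.

The coordinates $(\mu,\alpha)$ are conformal, and $\sinh\mu>ae^{\mu-\mu_0}$ for $\mu>\mu_0$. Hence a function $\psi=a\,u(\alpha)e^{-\beta(\mu-\mu_0)}$, with real $u\not\equiv0$, satisfies
$$
\frac1{m(\mathcal E)}\int_{\mathcal E^c}\big(|\partial_\sigma\psi|^2+|\partial_\tau\psi|^2\big)\df m\ <\ \frac{\beta^2\,\overline{u^2}+\overline{u'^2}}{4\beta+1}.
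$$
For $\psi_1$ we use $|\cos\alpha-\frac12|\le\frac12$ to bound the right hand side by
$$
\tfrac17\big(\tfrac9{16}+\tfrac23\big)=\tfrac{59}{336}<M_1-1 .
$$
For $\psi_2$ it equals $\frac13(\frac64+3)=\frac32=M_2-1$. The mixed integral of $\psi_1$ and $\psi_2$ vanishes, since $\psi_1$ is even in $\tau$ and $\psi_2$ is odd.

\emph{Step 2.} We make three modifications, each of which preserves the parities and the two strict inequalities. First we cut off $\psi_j$ at a large radius $R$. The cost tends to zero, since $\psi_j=O(R^{-1/2})$ there. Next we convolve with a radial mollifier. This leaves $\psi_j$ unchanged on a slightly smaller concentric ellipse, which replaces $\mathcal E$.

Finally we add to $\psi_1$ a function $cR^{-1/2}\psi_0(\sigma/R,\tau/R)$, where $\psi_0\ge0$ is non-zero, smooth, even in $\tau$ and compactly supported in $\{\sigma>0\}$. The added function has energy $O(R^{-3/2})$. It changes $\int\partial_\sigma\psi_1\df m$ by $c$ times a positive number independent of $R$. Choosing $c$, and then $R$ large, we achieve
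\begin{equation}\label{flux}
\int\partial_\sigma\psi_j\df m=0
\end{equation}
for $j=1$. For $j=2$ this holds by parity.

\emph{Step 3.} Let $F^j$ be the field associated with $\psi_j$. The set $\Sigma:=\{(y,\tau)\,|\,(y^2/2,\tau)\in\mathcal E\}$ is smooth and convex, and $F^j$ is the $j$th unit vector on $\R\times\Sigma$. Let $K$ be a smooth convex body in the coordinates $(x,y,\tau)$ with
$$
[-\ell+1,\ell-1]\times\Sigma\ \subset\ K\ \subset\ [-\ell,\ell]\times\Sigma .
$$
Multiply $F^j$ by a cut-off $\vartheta(|x|-\ell)$ which drops from $1$ to $0$ inside $\ell<|x|<\ell+1$. In each of these two slabs the product has a compactly supported divergence, whose integral is zero by \eqref{flux}. This divergence can thus be written as $\partial_xf_1+\partial_yf_2+\partial_\tau f_3$, with smooth $f_i$ compactly supported in the slab. Since
$$
\partial_xf=X_1f-\partial_\tau(yf),\qquad \partial_\tau f=X_2X_1f-X_1X_2f,
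$$
it is also of the form $\nabla\cdot\widetilde F$, with $\widetilde F$ smooth and compactly supported in the slab. Up to a translation in $x$, the field $\widetilde F$ does not depend on $\ell$.

Subtracting the two corrections, we obtain a divergence free field. Its energy outside $K$ is $2\ell\int_{\Sigma^c}|F^j|^2\df y\df\tau+O(1)$. The mixed term of the two fields is $O(1)$, and $|K|=2\ell|\Sigma|+O(1)$. The lemma follows for large $\ell$.
\end{proof}

\subsection{Reduction to a periodic perturbation}
Let $K_r:=\delta_rK$ and $\eps:=|K_r|=r^4|K|$. In the setting of Section \ref{column} we take $\mathcal K=\C\oplus\C^2\oplus\V$ and
\begin{equation}\label{SN}
Sv:=\eps^{1/2}\big(v(0),\ M^{1/2}\nabla v(0),\ (C_0r)^{1/2}v\big),\qquad J:=1\oplus(-1)\oplus(-1).
\end{equation}

\begin{prop}\label{compare}
There are $\Lambda\ge3$ and $C_0$ such that the following holds for all small $r$. Let $H$ be the Neumann operator in $D=\delta_LU'$, let $I$ be admissible, and let $\Omega:=D\setminus\bigcup_{\gamma\in I}\gamma K_r$. Then
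$$
N^N(\lambda,\Omega)\le N(\lambda,H_I)\qquad\text{for }1\le\lambda\le2 .
$$
\end{prop}

\begin{proof}
The constants $C$ in this proof do not depend on $\Lambda$, $r$, $D$ or $I$. We write $\|\cdot\|_Y$ for the norm in $L^2(Y)$ and $q_Y[u]:=\|\nabla u\|_Y^2-\lambda\|u\|_Y^2$.

Let $O$ be an open ball containing $K$ and the supports of the $F_z$. For small $r$ we have $O_r:=\delta_rO\subset U$. We apply the extension theorem and Poincar\'e's inequality in $O\setminus K$ and rescale. This extends each $u\in\Sob(\Omega)$ linearly to $u\in\Sob(D)$, in such a way that
\begin{equation}\label{ext}
\|\nabla u\|_{\gamma K_r}\le C\|\nabla u\|_{\gamma(O_r\setminus K_r)},\qquad\gamma\in I .
\end{equation}
Put $v:=Pu$ and $w:=u-v$. Since $q_D[v,w]=0$,
\begin{equation}\label{split}
q_\Omega[u]=q_D[v]+q_\Omega[w]-\sum_\gamma\big(q_{\gamma K_r}[v]+2\operatorname{Re}q_{\gamma K_r}[v,w]\big).
\end{equation}

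Consider the term $\gamma={\rm id}$, and let $z:=\nabla v(0)$. On $O_r$ the functions $v$ and $\nabla v$ differ from their values at $0$ by at most $Cr\|v\|_\V$. As $\lambda\ge1$, this gives
$$
-q_{K_r}[v]\ge\eps\big(|v(0)|^2-|z|^2\big)-Cr^5\|v\|_\V^2 .
$$
Together with $\Sob(U)\subset L^4(U)$ and H\"older's inequality, it also gives
$$
\Big|q_{K_r}[v,w]-\int_{K_r}z\cdot\nabla\overline w\,\Big|\le Cr^3\|v\|_\V\|w\|_{\Sob(U)} .
$$
The field $F_z\circ\delta_{1/r}$ is divergence free and supported in $O_r$. So the last integral equals $-\int_{O_r\setminus K_r}(F_z\circ\delta_{1/r})\cdot\nabla\overline w$. By Lemma \ref{needle} and $1-2\eta_0\le(1-\eta_0)^2$,
$$
2|q_{K_r}[v,w]|\le(1-\eta_0)\Big(\|\nabla w\|^2_{O_r\setminus K_r}+\eps\langle(M-1)z,z\rangle\Big)+r\|w\|_{\Sob(U)}^2+Cr^5\|v\|_\V^2 .
$$

The same bounds hold for every $\gamma$, with $v_\gamma:=v\circ\gamma$ and $z_\gamma:=\nabla v_\gamma(0)$. We insert them in \eqref{split} and use $M-1\ge\frac16$ and $\|w\|_D^2\le\Lambda^{-1}\|\nabla w\|_D^2$. This yields
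\begin{align*}
q_\Omega[u]\ \ge\ &q_D[v]+\eps\sum_\gamma\Big(|v_\gamma(0)|^2-\langle Mz_\gamma,z_\gamma\rangle-Cr\|v_\gamma\|_\V^2\Big)\\
&+\frac{\eta_0}6\Big(\|\nabla w\|_\Omega^2+\eps\sum_\gamma|z_\gamma|^2\Big)-\Big(\frac3\Lambda+r\Big)\|\nabla w\|_D^2 .
\end{align*}
On the other hand, \eqref{ext} implies
$$
\|\nabla w\|_D^2\le C\Big(\|\nabla w\|_\Omega^2+\sum_\gamma\|\nabla v\|^2_{\gamma O_r}\Big)\le C\Big(\|\nabla w\|_\Omega^2+\eps\sum_\gamma\big(|z_\gamma|^2+r^2\|v_\gamma\|_\V^2\big)\Big).
$$
Hence $q_\Omega[u]\ge\langle(H_I-\lambda)v,v\rangle$ if $\Lambda$ and $C_0$ are large and $r$ is small. Thus $u\mapsto v$ maps any subspace on which $q_\Omega$ is negative definite injectively to a subspace on which $H_I-\lambda$ is negative definite.
\end{proof}

\subsection{The resonance}
Fix $\Lambda$ and $C_0$ as above and let $p:=1/4\pi^2$. By \eqref{rho}, $\xi_k=\lambda/(2k-1)$ and $\rho_k=p\lambda/(2k-1)^2$. We let $r\to0$ through values for which $p\eps$ is rational, and choose
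\begin{equation}\label{choice}
h=\pi,\qquad \phi=-3.18\cdot2\pi p\eps,\qquad \lambda=1+2p\eps b,\quad 1.998\le b\le1.999 .
\end{equation}
So the needles turn slowly along the column. Put $c:=3.18-b$. Then
$$
b<2,\qquad M_1<c<M_2,\qquad b-c\ge0.816 .
$$

\begin{prop}\label{resonance}
For small $r$ we have $\zeta(\lambda)\ge1.239\,p\eps$ for almost all $\lambda$ as in \eqref{choice}.
\end{prop}

\begin{proof}
Fix $k_0$, and fix $t>0$ so small that $b(1+2t)<2$ and that $M':=M/(1-2t)$ still satisfies $M_1'<c<M_2'$. All the estimates below are uniform in $b$.

Let $S_0$ be obtained from $S$ by replacing its last component with zero, and put $\widehat G:=\sum_{k\le k_0}S_0(G_k^++G_k^-)S_0^*$. Applying \eqref{tail} with $k_0$ and with $0$, we get
$$
\Av\, n\big(t,SGS^*-\widehat G\big)\le C\eps\,t^{-1}\big(\omega(k_0)+r^{1/2}\big).
$$
Hence \eqref{ssf} gives
\begin{equation}\label{lower}
\zeta(\lambda)\ge\Av\big(1-n_+(J+t+\widehat G)\big)-C\eps\,t^{-1}\big(\omega(k_0)+r^{1/2}\big).
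\end{equation}

In $\C^2$ we pass to the basis in which $\nabla v(0)$ has the components $2^{-1/2}(X_1\mp\ii X_2)v(0)$. These depend only on the parts of $v$ with angular momentum $l=\pm1$, respectively, while $v(0)$ depends only on the part with $l=0$. Therefore
\begin{equation}\label{blocks}
1-n_+(J+t+\widehat G)=\mathbf 1_{\{1+t+\eps g_0\le0\}}-n_-\big((1-t)M^{-1}-\eps\operatorname{diag}(g_1,g_{-1})\big),
\end{equation}
where, by \eqref{pole},
$$
g_l(\theta)=\sum_{k\le k_0}\sum_\pm\pm\pi\,\beta^\pm_{k,l}\cot\frac{\theta-l\phi\mp\pi\xi_k}{2}+O(1),\qquad\beta^\pm_{k,l}\ge0 .
$$
From $\varphi_k^\pm(0)=\A\varphi_k^\pm(0)=1$ and the description of the lowest Landau level we find
$$
\beta_{k,0}^\pm=\rho_k,\qquad\beta_{k,1}^\pm+\beta_{k,-1}^\pm=\lambda\rho_k,\qquad\beta^+_{1,-1}=\beta^-_{1,1}=0 .
$$
In the new basis the two diagonal entries of $M$ are equal, and so are those of $M^{-1}$.

As $r\to0$, the poles approach the points $\pm\pi/(2k-1)$, $k\le k_0$. These are distinct modulo $2\pi$, except that the two points with $k=1$ coincide. Surround them by fixed disjoint arcs. Outside the arcs $\eps g_l=O(\eps)$, so \eqref{blocks} vanishes there. On each arc we may drop from $g_l$ all the terms which are bounded on it, at the price of replacing $t$ by $2t$.

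\emph{The arcs with $k\ge2$.} All the poles on such an arc have the same sign. The first term of \eqref{blocks} contributes at least $\eps\rho_k/(1+2t)+o(\eps)$ to the mean. By Lemma \ref{boole} the second term contributes at least $-\frac12\eps\lambda\rho_k(M_1'+M_2')$.

\emph{The arc around $\pi$.} Put $\theta=\pi+2\pi p\eps y$, so that $\df\theta/2\pi=p\eps\df y$. Up to terms of order $\eps$,
$$
\eps g_0=\lambda\Big(\frac1{y-b}-\frac1{y+b}\Big),\qquad\eps g_{\pm1}=\frac{\lambda^2}{c\pm y}.
$$
For $|y|<b$ the first expression is at most $-2/b<-(1+2t)$. So the first term of \eqref{blocks} contributes at least $2bp\eps$. For the second term put $M'':=\lambda^2M'$. For small $r$ we still have $M_1''<c<M_2''$, and
$$
\det\Big((M'')^{-1}-\operatorname{diag}\Big(\frac1{c+y},\frac1{c-y}\Big)\Big)=\frac{(c-M_1'')(c-M_2'')-y^2}{M_1''M_2''\,(c^2-y^2)} .
$$
The numerator is negative. Hence the matrix has exactly one negative eigenvalue for $|y|<c$. For $|y|>c$ it is invertible, and it is positive definite because it is so at infinity. So the second term contributes at least $-2cp\eps$.

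We insert these bounds in \eqref{lower}. Letting first $r\to0$, then $k_0\to\infty$ and then $t\to0$, we see that $\zeta(\lambda)/p\eps$ is at least
$$
2(b-c)-(M_1+M_2-2)\sum_{k=2}^\infty\frac1{(2k-1)^2}-o(1)\ \ge\ 1.632-1.68\Big(\frac{\pi^2}8-1\Big)-o(1).
$$
Since $\pi^2/8<1.23371$, the constant on the right exceeds $1.2393$.
\end{proof}

\subsection{Conclusion}\label{conclusion}
For small $r$ and $\lambda$ as in \eqref{choice} we have
$$
W(\lambda)\,\eps=\frac{\pi^2}{8}\,\lambda^2p\eps<1.234\,p\eps .
$$
Fix such an $r$ for which Propositions \ref{compare} and \ref{resonance} also hold. Let $\chi\ge0$ be smooth, with integral one and with support in the interval of energies \eqref{choice}. Apply Proposition \ref{dilute} with $\eta=0.001\,p\eps$.

The domain $\Omega=D\setminus\bigcup\gamma K_r$ is smooth, bounded and connected. Its volume $|\Omega|=|D|-\eps\,\#I$ tends to infinity with $L$. Moreover,
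$$
\int\chi\big(N^N(\lambda,\Omega)-W(\lambda)|\Omega|\big)\df\lambda\le\#I\Big(\eta-\int\chi\,(\zeta-\eps W)\df\lambda\Big)\le-0.004\,p\eps\,\#I .
$$
The right hand side is at most $-c'|\Omega|$, with $c'>0$ independent of $L$. Hence there is $\lambda\in[1,2]$ with $N^N(\lambda,\Omega)\le(1-\kappa)W(\lambda)|\Omega|$, where $\kappa=c'/W(2)$. The domain $\delta_{\sqrt\lambda}\Omega$ has the properties claimed in Theorem \ref{thmN}. \qed

\section{\bf Proof of Theorem \ref{thmD}}

\subsection{Reduction to a periodic perturbation}
Now let $K$ be the closed Euclidean ball of radius $\frac14$ about $0$, and let $K_r:=\delta_rK$ with $0<r<1$. In Section \ref{column} we take $\Lambda=3$, no rotation, $\mathcal K=\V$, $J=1$ and
$$
Sv:=C_0\,r^{Q/2-1}\,v\circ\delta_r .
$$
The maps $v\mapsto v\circ\delta_r$ are uniformly bounded in $\V$. Indeed, derivatives of order at most $Q$ are bounded pointwise, and those of higher order gain a factor $r^Q$, which outweighs the Jacobian. Thus
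\begin{equation}\label{SD}
\|S\|^2\le Cr^{Q-2},\qquad S[\varphi]S^*=C_0^2\,r^{Q-2}\,[\varphi\circ\delta_r].
\end{equation}

Let $H$ be the Dirichlet operator in $D=\delta_LU'$, let $I$ be admissible, and let $\Omega:=D\setminus\bigcup\gamma K_r$. Choose $\vartheta\in C_0^\infty(U)$ equal to one near $K$. For $v\in\operatorname{Ran}P$ the function
$$
u:=\Big(1-\sum_\gamma\vartheta\circ\delta_{1/r}\circ\gamma^{-1}\Big)v
$$
belongs to $\Sob_0(\Omega)$. If $C_0$ is large enough, then for $1\le\lambda\le2$
$$
q_\Omega[u]\le q_D[v]+C\sum_\gamma\int_{\gamma\delta_rU}\big(r^{-2}|v|^2+|\nabla v|^2\big)\le\langle(H_I-\lambda)v,v\rangle .
$$
By the variational principle,
\begin{equation}\label{compD}
N^D(\lambda,\Omega)\ge N(\lambda,H_I).
\end{equation}

\subsection{The resonance}
We tune the period $h$ so that the poles of $G_k^+$ and $G_k^-$ almost coincide for many $k$ at once. Their residues then cancel to high order.

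\begin{prop}\label{resD}
There is $C$ such that for every small $r$ one can find $h\ge2$ and an open interval $\Delta\subset(1,2)$ with $\zeta(\lambda)\le Cr^{Q+1}$ for almost all $\lambda\in\Delta$.
\end{prop}

\begin{proof}
Composition with $\sigma_i$ maps $\mathcal H_\xi$ unitarily onto $\mathcal H_{-\xi}$ and commutes with $\A$. Hence $\varphi_k^\pm\circ\sigma_i=\varphi_k^\mp$, and $\psi_k:=\varphi_k^+-\varphi_k^-$ is odd under each $\sigma_i$.

Choose the basis $X_j$ adapted to the decomposition of $\mathfrak g_1$. Any two of its elements are fixed by a common $\sigma_i$. So $\psi_k$, $X_j\psi_k$ and $X_jX_{j'}\psi_k$ all vanish at $0$. This means that the Taylor series of $\psi_k$ contains no monomials of homogeneous degree less than three. Consequently $\psi_k\circ\delta_r=O(r^3)$ in $C^\infty_{\rm loc}$, uniformly in $k$. By \eqref{sing} and \eqref{SD},
\begin{equation}\label{cancel}
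\|S(B_k^+-B_k^-)S^*\|_1\le C\rho_k\,r^{Q+1}.
\end{equation}

Choose $k_0$ with $\omega(k_0)\le r^3$, and let $\eta_1>0$. By Dirichlet's theorem on simultaneous approximation there is $h\ge2$ such that, for $\lambda=1$,
$$
h\xi_k>1,\qquad\operatorname{dist}(h\xi_k,2\pi\Z)<\eta_1\qquad\text{for all }k\le k_0 .
$$
These inequalities persist for $\lambda$ in an interval $\Delta$ to the right of $1$. For such $\lambda$ we use \eqref{pole} to write $SGS^*=T_1+T_2+T_3+T_4$, where
\begin{align*}
T_1&:=\pi\cot\frac\theta2\ \sum_{k\le k_0}S(B_k^+-B_k^-)S^*,\\
T_2&:=\pi\sum_{k\le k_0}\sum_\pm\pm\Big(\cot\frac{\theta\mp h\xi_k}2-\cot\frac\theta2\Big)SB_k^\pm S^*,\\
T_3&:=\sum_{k\le k_0}S(R_k^++R_k^-)S^*,\qquad T_4:=\sum_{k>k_0}S(G_k^++G_k^-)S^* .
\end{align*}
By \eqref{ssf} we have $\zeta(\lambda)\le\sum_{i=1}^4\Av n(\frac14,T_i)$.

The set where $|\cot\frac\theta2|>s$ has measure at most $C/s$. Applying this to each singular value and using \eqref{cancel}, we get $\Av n(\frac14,T_1)\le Cr^{Q+1}$.

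For $|\theta'|<\eta_1$, the modulus of
$$
\cot\frac{\theta-\theta'}2-\cot\frac\theta2=\frac{\sin\frac{\theta'}2}{\sin\frac\theta2\,\sin\frac{\theta-\theta'}2}
$$
exceeds $s$ only on a set of measure at most $C(\eta_1/s)^{1/2}$. By \eqref{sing} the square roots of the singular values of $SB_k^\pm S^*$ have a uniformly bounded sum. Hence $\Av n(\frac14,T_2)\le C(k_0)\,\eta_1^{1/2}$ with a constant independent of $h$. We choose $\eta_1$, before choosing $h$, so that this is at most $r^{Q+1}$.

Since $h\xi_k>1$ for $k\le k_0$, we have $\|T_3\|\le Cr^{Q-2}\sum_k\rho_k<\frac14$ for small $r$. So $T_3$ does not contribute. Finally, \eqref{tail} and \eqref{SD} give $\Av n(\frac14,T_4)\le Cr^{Q-2}\omega(k_0)\le Cr^{Q+1}$.
\end{proof}

\subsection{Conclusion}
Each hole has volume $\eps=r^Q|K|$. By Proposition \ref{resD} we can fix $r$, $h$ and $\Delta$ such that $\zeta\le\frac12W(1)\eps$ almost everywhere on $\Delta$. Apply Proposition \ref{dilute} with a smooth probability density $\chi$ supported in $\Delta$ and with $\eta=\frac14W(1)\eps$. Together with \eqref{compD} and $|\Omega|=|D|-\eps\,\#I$, this gives
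$$
\int\chi\big(N^D(\lambda,\Omega)-W(\lambda)|\Omega|\big)\df\lambda\ \ge\ \tfrac14W(1)\,\eps\,\#I\ \ge\ c'|\Omega|,
$$
with $c'>0$ independent of $L$. The domain $\Omega$ is smooth, bounded and connected. As in Section \ref{conclusion}, a suitable choice of $\lambda\in\Delta$ and a dilation complete the proof of Theorem \ref{thmD}. \qed

\begin{thebibliography}{99}

\bibitem{BS} M.~Sh.~Birman and M.~Z.~Solomyak, \emph{Remarks on the spectral shift function}, J. Soviet Math. 3 (1975), 408--419.

\bibitem{Da} E.~B.~Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.

\bibitem{ER} A.~F.~M.~ter Elst and D.~W.~Robinson, \emph{Spectral estimates for positive Rockland operators}, in: Algebraic groups and Lie groups, Cambridge University Press, 1997, 195--213.

\bibitem{FLPS} N.~Filonov, M.~Levitin, I.~Polterovich and D.~A.~Sher, \emph{P\'olya's conjecture for Euclidean balls}, Invent. Math. 234 (2023), 129--169.

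\bibitem{Fo} G.~B.~Folland, \emph{Subelliptic estimates and function spaces on nilpotent Lie groups}, Ark. Mat. 13 (1975), 161--207.

\bibitem{FHL} R.~L.~Frank, B.~Helffer and A.~Laptev, \emph{Inequalities between Dirichlet and Neumann eigenvalues on Carnot groups}, arXiv:2411.11168.

\bibitem{FL} R.~L.~Frank and A.~Laptev, \emph{Inequalities between Dirichlet and Neumann eigenvalues on the Heisenberg group}, Int. Math. Res. Not. (2010), 2889--2902.

\bibitem{FLW} R.~L.~Frank, M.~Loss and T.~Weidl, \emph{P\'olya's conjecture in the presence of a constant magnetic field}, J. Eur. Math. Soc. 11 (2009), 1365--1383.

\bibitem{GN} N.~Garofalo and D.-M.~Nhieu, \emph{Lipschitz continuity, global smooth approximations and extension theorems for Sobolev functions in Carnot--Carath\'eodory spaces}, J. Anal. Math. 74 (1998), 67--97.

\bibitem{GM} F.~Gesztesy and K.~A.~Makarov, \emph{The $\Xi$ operator and its relation to Krein's spectral shift function}, J. Anal. Math. 81 (2000), 139--183.

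\bibitem{HL} A.~M.~Hansson and A.~Laptev, \emph{Sharp spectral inequalities for the Heisenberg Laplacian}, in: Groups and analysis, London Math. Soc. Lecture Note Ser. 354, 2008, 100--115.

\bibitem{HLWZ} H.~Hu, M.~Liu, Q.~Wu and W.~Zou, \emph{Sharp harmonic-mean bounds for Neumann eigenvalues on Riemannian surfaces and counterexamples to geodesic ball optimality on higher-dimensional spheres}, arXiv:2609.35360.

\bibitem{KRW1} H.~Kova\v r\'{\i}k, B.~Ruszkowski and T.~Weidl, \emph{Melas-type bounds for the Heisenberg Laplacian on bounded domains}, arXiv:1511.04223.

\bibitem{KRW2} H.~Kova\v r\'{\i}k, B.~Ruszkowski and T.~Weidl, \emph{Spectral estimates for the Heisenberg Laplacian on cylinders}, arXiv preprint, January 2016.

\bibitem{KLS} M.~Kwa\'snicki, R.~S.~Laugesen and B.~A.~Siudeja, \emph{P\'olya's conjecture fails for the fractional Laplacian}, J. Spectr. Theory 9 (2019), 127--135.

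\bibitem{Lo} L.~H.~Loomis, \emph{A note on the Hilbert transform}, Bull. Amer. Math. Soc. 52 (1946), 1082--1086.

\bibitem{MM} R.~Monti and D.~Morbidelli, \emph{Regular domains in homogeneous groups}, Trans. Amer. Math. Soc. 357 (2005), 2975--3011.

\bibitem{MW} C.~C.~Moore and J.~A.~Wolf, \emph{Square integrable representations of nilpotent groups}, Trans. Amer. Math. Soc. 185 (1973), 445--462.

\bibitem{Mu} D.~M\"uller, \emph{A restriction theorem for the Heisenberg group}, Ann. of Math. 131 (1990), 567--587.

\bibitem{Po} G.~P\'olya, \emph{On the eigenvalues of vibrating membranes}, Proc. London Math. Soc. (3) 11 (1961), 419--433.

\bibitem{Pu} A.~Pushnitski, \emph{The spectral shift function and the invariance principle}, J. Funct. Anal. 183 (2001), 269--320.

\bibitem{RR} D.~Rottensteiner and M.~Ruzhansky, \emph{Harmonic and anharmonic oscillators on the Heisenberg group}, arXiv:1812.09620.

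\bibitem{TW} Q.~Tang and Z.~Wang, \emph{Strict Dirichlet P\'olya inequality for simply connected planar domains}, arXiv:2610.13139.

\end{thebibliography}

\end{document}
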